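\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title[The Liouville metric on the Sierpi\'nski gasket]{The Liouville metric of the log-correlated Gaussian field on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the random metric $e^{\xi X}ds$ on the Sierpi\'nski gasket, where $X=(-\Delta)^{-s}W$ is the fractional Gaussian field at the log-correlated value $s=\frac{d_h}{2d_w}$. In the whole subcritical phase, renormalized first passage percolation in the cell averages of $X$ converges in probability, uniformly and along the full sequence. The limit is a geodesic metric which is bi-H\"older equivalent to the Euclidean one and satisfies Weyl scaling. It is characterized, up to a constant, by its gluing and scaling rules and a moment bound. In the supercritical phase no continuous metric arises as a uniform limit.
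\end{abstract}

\tableofcontents

\section{Introduction}

For $\xi>0$ and a Gaussian free field $X$ on a planar domain, consider the expression
\begin{equation}\label{formal}
D(x,y)=\inf_{\gamma:x\to y}\int_\gamma e^{\xi X}\,ds .
\end{equation}
Since $X$ is only a distribution, \eqref{formal} has to be read as a renormalized limit over regularizations of $X$. This limit is the distance of Liouville quantum gravity. The companion volume measure comes from Kahane's multiplicative chaos \cite{Kah}, a theory available on general metric spaces. The distance is much harder to construct, because the minimizing path depends on the field. Subsequential limits were obtained by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF}, and uniqueness by Gwynne and Miller \cite{GM}.

The purpose of this paper is to construct \eqref{formal} on the Sierpi\'nski gasket $K$. Baudoin and Lacaux \cite{BL} introduced the fields $(-\Delta)^{-s}W$ on $K$, where $W$ is a white noise, and studied a range of $s$ in which they are continuous. They left for later work the log-correlated value $s=\frac{d_h}{2d_w}$, where $d_h=\frac{\ln3}{\ln2}$ and $d_w=\frac{\ln 5}{\ln 2}$. From now on $X$ is this field, and $X_w$ is its average on the cell $K_w$. In the $n$-th graph approximation of $K$, give the three edges of each cell $K_w$ the length $e^{\xi X_w}$, and let $D_n$ be the resulting distance on the vertex set $V_n$. With $q_1,q_2$ two corners of $K$, put
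\[
\theta=\theta(\xi)=\liminf_{n\to\infty}\frac1n\E\ln D_n(q_1,q_2),\qquad M=\lim_{n\to\infty}\frac1n\E\max_{|w|=n}X_w .
\]
We call $\xi$ \emph{subcritical} if $\theta>\xi M$, that is, if a crossing of $K$ costs exponentially more than the longest edge. This is the counterpart of the planar condition $\gamma<2$. We prove the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $\xi$ be subcritical. There are deterministic $a_n\asymp e^{\theta n}$ with $a_{n+1}/a_n\to e^\theta$, and a random metric $D$ on $K$, measurable with respect to $X$, such that
\[
\max_{x,y\in V_n}\left|a_n^{-1}D_n(x,y)-D(x,y)\right|\longrightarrow0\quad\text{in probability.}
\]
Almost surely $D$ is geodesic and
\[
B^{-1}|x-y|^{\chi'}\le D(x,y)\le B|x-y|^{\chi},\qquad x,y\in K,
\]
with $\chi,\chi'>0$ deterministic and $B<\infty$ random. If $X$ is replaced by $X+f$ with $f$ continuous, the limit becomes $\inf_\gamma\int_\gamma e^{\xi f}d\ell_D$, where $\ell_D$ is $D$-arclength.
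\item If $\theta<\xi M$, the ratio $\max_{x,y\in V_n}D_n(x,y)/D_n(q_1,q_2)$ is not tight.
\end{enumerate}
\end{theorem}

Theorem \ref{unique} adds a uniqueness statement which does not refer to the approximation. The function $\theta(\xi)/\xi$ is nonincreasing, since $D_n^{1/\xi}$ is a minimum of $\ell^\xi$ norms. Also $\theta\ge\ln2-\xi M$, since a crossing has at least $2^n$ edges. The subcritical parameters therefore form an interval, which contains all $\xi$ with $2\xi M<\ln 2$. We do not treat the case $\theta=\xi M$, weaker modes of convergence in the supercritical phase, or the Sierpi\'nski carpet.

Baudoin and Chen \cite{BC} studied the Dirichlet versions of the fractional fields and their graph approximations. Alonso Ruiz and Kopfer \cite{AK} recently constructed the Liouville measure and the Liouville Brownian motion on the gasket. To our knowledge the distance had not been constructed. For log-correlated fields on $\mathbb R^d$, subsequential limits are obtained in \cite{DGZ}. The closest work on self-similar spaces is that of Khristoforov, Kleptsyn and Triestino \cite{KKT}, who build stationary random metrics from multiplicative cascades on hierarchical graphs and on the gasket. A cascade reduces the problem to a finite dimensional distributional equation. No such reduction is available for $X$, which is strongly correlated across every junction point. The planar arguments do not transfer either: $X$ is not a Markov field, and percolation on the gasket has no supercritical phase.

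Our proof has two main ingredients. Tightness comes from an $L^p$ recursion, modelled on the cascade estimates of \cite{KP}, combined with Gaussian isoperimetry. As in \cite{DDDF}, subcriticality serves to limit the contribution of a single cell. Convergence comes from a contraction estimate for the excess of one distance over a multiple of another. The plan of showing that the optimal bi-Lipschitz constants between two limits coincide is borrowed from \cite{GM}, and so is the use of a bump function to steer geodesics.

In Section 2 we decompose the field in each cell, study the two exponents, and prove part (2) of Theorem \ref{main}. Section 3 is devoted to tightness and Section 4 to the comparison theorem. In Section 5 we construct the metric and prove its uniqueness and scaling properties.

\section{The log-correlated field on the Sierpi\'nski gasket}

\subsection{Definitions}

Let $q_1,q_2,q_3$ be the vertices of a unit equilateral triangle and $F_i(z)=\frac12(z+q_i)$. The gasket is the compact set $K=\bigcup_iF_i(K)$, with normalized Hausdorff measure $\mu$. For a word $w=i_1\cdots i_n$ we write $|w|=n$ and $F_w=F_{i_1}\circ\dots\circ F_{i_n}$. The set $K_w=F_w(K)$ is an \emph{$n$-cell}, with corners $F_w(q_a)$. It is \emph{interior} if it contains none of $q_1,q_2,q_3$. The graph $G_n$ has the corners of the $n$-cells as its vertex set $V_n$, and each $n$-cell contributes three edges.

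The standard Dirichlet form $(\cE,\cF)$, with generator $\Delta$, has a domain dense in $C(K)$ and satisfies \cite{Kig}
\begin{equation}\label{energy}
\cE(f)=\frac53\sum_i\cE(f\circ F_i),\qquad(\osc f)^2\le C\cE(f).
\end{equation}
Let $\alpha=d_h/d_w\in(0,1)$, so that $5^\alpha=3$. The field $X$ is centered Gaussian, has zero average on $K$, and has covariance $(-\Delta)^{-\alpha}$ on functions of mean zero. By a \emph{field} we mean a family $h=(h_w)$ with $h_w=\frac13\sum_ih_{wi}$. Functions and distributions are identified with their cell averages, and $(h\circ F_w)_u=h_{wu}$.

We need a reference field for which the corners of $K$ look like junction points. Attach a copy of a $1$-cell to each corner of $K$ and remove the six free corners. Call the resulting space $U$, and let $\Delta_U$ be its Dirichlet Laplacian. Let $Y$ be the restriction to $K$ of the centered Gaussian field with covariance $(-\Delta_U)^{-\alpha}$. Its law is invariant under the symmetries of $K$.

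For an interior cell $K_w$, or for any $K_w$ viewed inside $U$, define $U_w$ in the same way. It consists of $K_w$ and the three cells of the next generation touching it from outside, without their free corners. It is a copy of $U$ with energy multiplied by $(5/3)^{|w|}$ and mass by $3^{-|w|}$. Since $5^\alpha=3$, this rescaling preserves the covariance kernel. Disjoint cells of the same generation have disjoint sets $U_w$.

The covariance kernel of $X$ is bounded by $C(1+|\ln|x-y||)$, by the computation in \cite[Proposition 2.6]{BL}. The same holds for $Y$, because the killed heat kernel of $U_{12}$ is dominated by that of $K$ and decays exponentially in time. Hence
\begin{equation}\label{var}
\Var X_w+\Var Y_w\le C(1+|w|).
\end{equation}
Moreover, if $\nu$ is a probability on the $n$-cells giving mass at most $Be^{-\eta|u|}$ to each $K_u$ with $|u|\le n$, then
\begin{equation}\label{frostman}
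\Var\Big(\sum_{|w|=n}\nu_wY_w\Big)\le C(B,\eta).
\end{equation}
Indeed, after spreading $\nu_w$ uniformly on $K_w$ one gets a measure giving mass at most $C(B,\eta)r^{c(\eta)}$ to balls of radius $r$.

\subsection{Decomposition in a cell}

\begin{proposition}\label{decomp}
On a suitable probability space one has, for all $w$,
\[
Y\circ F_w=Y^w+Z^w,
\]
with the following properties.
\begin{enumerate}
\item $Y^w$ has the law of $Y$, and $Z^w$ is a centered Gaussian element of $\cF$ with $\E e^{c\cE(Z^w)}\le C$. The constants do not depend on $w$.
\item If $U_{w_1},\dots,U_{w_k}$ are disjoint, then $Y^{w_1},\dots,Y^{w_k}$ and the vector $(Z^{w_1},\dots,Z^{w_k})$ are independent.
\end{enumerate}
For interior cells, $X\circ F_w$ has a decomposition satisfying (1).
\end{proposition}

\begin{proof}
We integrate the Markov property of the massive free field over the mass. Work in the ambient space, which is $U$ for $Y$ and $K$ for $X$. Let $\cE_\lambda=\cE+\lambda\|\cdot\|_2^2$, and let $g_\lambda$ be the resolvent. Let $\mathbb W$ be an isonormal process on the Hilbert space of families $(u_\lambda)_{\lambda>0}$ in the form domain, with squared norm
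\[
c_\alpha\int_0^\infty\cE_\lambda(u_\lambda)\lambda^{-\alpha}d\lambda,\qquad c_\alpha=\frac{\sin\pi\alpha}\pi .
\]
Since $x^{-\alpha}=c_\alpha\int_0^\infty(\lambda+x)^{-1}\lambda^{-\alpha}d\lambda$, our field can be realized as $\varphi\mapsto\mathbb W((g_\lambda\varphi)_\lambda)$. In the case of $X$ we take $\varphi$ of mean zero.

Let $\mathscr H_w$ be the subspace of families vanishing outside $U_w$. For $\varphi$ supported in $K_w$, the projection of $(g_\lambda\varphi)$ on $\mathscr H_w$ is $(g^{U_w}_\lambda\varphi)$, where $g_\lambda^{U_w}$ is the Dirichlet resolvent. This part defines $Y^w$, and the remainder defines $Z^w$. If $U_{w'}$ is disjoint from $U_w$, then $\mathscr H_{w'}$ is orthogonal both to $\mathscr H_w$ and to $(g_\lambda\varphi)$. This proves (2).

It remains to show that $\E\cE(Z^w)\le C$. The exponential moment then follows, as for any Gaussian vector in a Hilbert space. By scaling we may take $K_w=K$ and $U_w=U$, inside a larger ambient space. For each of the six points $a\in\partial U$, let $\psi_a^\lambda$ minimize $\cE_\lambda$ on $\overline U$ with boundary values $\mathbf 1_{\{a\}}$. For $x\in K$,
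\[
g_\lambda(x,\cdot)-g_\lambda^U(x,\cdot)=\sum_a\psi^\lambda_a(x)g_\lambda(a,\cdot).
\]
Let $(\Gamma_a)$ be a centered Gaussian vector with covariance $g_\lambda(a,a')$, and write $\cE_K$ for the energy in $K$. Then
\[
\E\cE(Z^w)=c_\alpha\int_0^\infty\E\,\cE_K\Big(\sum_a\Gamma_a\psi_a^\lambda\Big)\lambda^{-\alpha}d\lambda .
\]
As $g_\lambda$ is the reproducing kernel of $\cE_\lambda$, the oscillation bound in \eqref{energy} gives $\Var\Gamma_a\le C(1+\lambda^{-1})$ and $\Var(\Gamma_a-\Gamma_{a'})\le C$.

For $\lambda\le1$, minimality gives $\cE_K(\psi^\lambda_a)\le C$ and, by comparison with the constant $1$, $\cE_K(\sum_a\psi_a^\lambda)\le C\lambda$. Writing $\Gamma_a=\Gamma_{a_0}+(\Gamma_a-\Gamma_{a_0})$, we see that the expectation in the integral is at most $C$.

For $\lambda\ge1$, let $T$ be the exit time of Brownian motion from $U$. By \cite{BP}, $\PP_{q_i}(T\le t)\le C\exp(-ct^{-1/(d_w-1)})$. So $\psi_a^\lambda(q_i)\le\E_{q_i}e^{-\lambda T}\le C/\lambda$. Comparing $\psi_a^\lambda$ on $K$ with the harmonic function having the same corner values gives $\cE_K(\psi_a^\lambda)\le C\lambda\cdot\lambda^{-2}$. The expectation is thus at most $C/\lambda$, and the integral converges.
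\end{proof}

Say that a variable $\zeta$ is \emph{sub-Gaussian of order $v$} if $\PP(|\zeta|>t)\le Ce^{-t^2/(Cv)}$. The maximum of $N$ such variables has mean at most $C\sqrt{v\ln(2N)}$. By \eqref{energy} and \eqref{var}, $\osc Z^w$ is sub-Gaussian of order $1$, and $\max|Z^w|$ is sub-Gaussian of order $1+|w|$.

\begin{lemma}\label{CM}
For $g\in\cF$, the laws of $Y+g$ and $Y$ are equivalent. If a measurable set $\mathcal B$ of fields is invariant under adding constants, then
\[
e^{-C\cE(g)}\,\PP(Y\in\mathcal B)^2\le\PP(Y+g\in\mathcal B)\le e^{C\cE(g)}\,\PP(Y\in\mathcal B)^{1/2}.
\]
\end{lemma}

\begin{proof}
Extend $g$ harmonically to the attached cells, with zero values on $\partial U$. Since $\alpha<1$, the extension $\tilde g$ has squared Cameron--Martin norm $\|(-\Delta_U)^{\alpha/2}\tilde g\|_2^2\le C(\cE(g)+g(q_1)^2)$. This gives the equivalence. For the inequalities we may assume $g(q_1)=0$. The upper bound is the Cameron--Martin formula with Cauchy--Schwarz. Applying it to $\mathcal B-g$ and $-g$ gives the lower bound.
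\end{proof}

\subsection{Crossing lengths and the two exponents}

A \emph{triple} is a vector $L=(L^{12},L^{13},L^{23})$ of positive numbers satisfying the triangle inequality. We write $L^+$ and $L^-$ for its largest and smallest entries. Given one triple for each $m$-cell, use them as edge lengths in $G_m$, and let $\Psi_m$ be the triple of distances between $q_1,q_2,q_3$. Shortest paths are always chosen simple and with at most one edge in each cell, which the triangle inequality allows.

Let $L_n(h)$ be the triple of corner distances in $G_n$ for the edge lengths $e^{\xi h_w}$. These maps have three properties.
\begin{itemize}
\item[(G)] $L_{n+m}(h)=\Psi_m\big((L_n(h\circ F_w))_{|w|=m}\big)$.
\item[(W)] $e^{\xi\min f}L_n(h)\le L_n(h+f)\le e^{\xi\max f}L_n(h)$ for $f\in C(K)$.
\item[(S)] Composing $h$ with a symmetry of $K$ permutes the entries of $L_n(h)$ accordingly.
\end{itemize}
From (G) we get
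\begin{equation}\label{crude}
\min_{|w|=m}L^-_n(h\circ F_w)\le L_{n+m}^-(h)\le L^+_{n+m}(h)\le\sum_{|w|=m}L_n^+(h\circ F_w).
\end{equation}
Put $\ell_n=\E\ln L_n^{12}(Y)$. By \eqref{var} and Gaussian concentration \cite{LT}, the variables $\ln L_n^{ab}$ and $\max_{|w|=n}h_w$, for $h=X$ or $Y$, differ from their means by sub-Gaussian variables of order $1+n$.

\begin{lemma}\label{speed}
The limit $M_Y=\lim\frac1n\E\max_{|w|=n}Y_w$ exists. For every $a>M_Y$ there are $\beta,C>0$ such that
\begin{equation}\label{annealed}
\sum_{|w|=n}\E e^{\beta Y_w}\le Ce^{\beta an},\qquad n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $M_Y$ as the lower limit. It suffices to prove \eqref{annealed}, since by Jensen's inequality it bounds the upper limit by $a$.

Let $\sigma_w^2=\Var Y_w$. In $Y_{wu}=Y^w_u+Z^w_u$ the two terms are independent, and $Z^w_u-Y_w$ has bounded variance. With \eqref{var} this gives
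\begin{equation}\label{additive}
|\sigma_{wu}^2-\sigma_w^2-\sigma_u^2|\le C_0\sqrt{|w|},\qquad|w|\ge1 .
\end{equation}
Fix $m$. Consider the branching random walk $T$ in which each particle has one child for each word $u$ of length $m$, with independent steps $N(0,\sigma_u^2+C_0\sqrt m)$. Put
\[
\Lambda(\beta)=\ln\sum_{|u|=m}e^{\beta^2(\sigma_u^2+C_0\sqrt m)/2},\qquad v_m=\inf_{\beta>0}\Lambda(\beta)/\beta .
\]
By \eqref{additive}, the sum in \eqref{annealed} is at most $C(m,\beta)e^{\Lambda(\beta)n/m}$. So it is enough to show $v_m\le(m+2)M_Y+Cm^{3/4}$. By the Hammersley--Kingman--Biggins theorem \cite{Shi}, the maximum of $T$ in generation $k$, divided by $k$, tends to $v_m$ almost surely. By Gaussian concentration its mean does too.

Associate with the particle $(u_1,\dots,u_k)$ the word $w=u_112\,u_212\cdots u_k12$. Suppose two particles first differ at step $j$. The prefixes of $w,w'$ formed by the first $j$ blocks define disjoint cells. Proposition \ref{decomp}(2) and \eqref{additive} then give
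\[
\E(Y_w-Y_{w'})^2\ge\sum_{i>j}\big(\sigma^2_{u_i}+\sigma^2_{u_i'}-C\sqrt m\big).
\]
This falls short of the corresponding variance for $T$ by at most $C\sqrt m(k-j+1)+Cm$. We make up the difference by adding to $Y_w$ an independent branching random walk with step variance $C\sqrt m$, and independent variables of variance $Cm$ at the leaves. Their maxima have means at most $Ckm^{3/4}$ and $Cm\sqrt k$. The Sudakov--Fernique inequality \cite{LT} yields
\[
kv_m-o(k)\le\E\max_{|w|=k(m+2)}Y_w+Ckm^{3/4}+Cm\sqrt k .
\]
Finally, $\E\max_{|w|=n}Y_w$ is nondecreasing in $n$, so $M_Y$ is also the lower limit along multiples of $m+2$.
\end{proof}

\begin{lemma}\label{same}
The limit $M$ exists and equals $M_Y$, and $\theta=\liminf\ell_n/n$.
\end{lemma}

\begin{proof}
Every path from $q_1$ to $q_2$ crosses an interior $2$-cell, so $\E\ln D_n(q_1,q_2)\ge\ell_{n-2}-C\sqrt n$. Conversely, $K$ is the union of the three corner $n$-cells and of the interior cells
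\begin{equation}\label{cover}
K_{i^jl},\qquad l\ne i,\quad1\le j<n .
\end{equation}
Summing over these $O(n)$ cells gives $\E\ln D_n(q_1,q_2)\le\max_{k\le n}\ell_k+C\sqrt{n\ln n}$. Also $\ell_k\le\ell_n+C\sqrt n$ for $k\le n$, because every path from $q_1$ to $q_2$ crosses $K_{1^{n-k}}$. This proves the second assertion. The same covering shows that $\E\max_{|w|=n}X_w$ lies between $\E\max_{|w|=n-2}Y_w-C$ and $\E\max_{|w|=n}Y_w+C\sqrt{n\ln n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
On $K_{12}$ the field $X$ is a copy of $Y$ plus a bounded function. The differences $Y_{ui}-Y_u$ have bounded variance, so their maximum over $|u|=n-3$ is $O(\sqrt n)$ in probability. Choose $u$ of this length maximizing $Y_u$. All edges at the common vertex of $K_{12u1}$ and $K_{12u2}$ then have length at least $e^{\xi Mn-o(n)}$, with probability tending to one. Along a subsequence, $D_n(q_1,q_2)=e^{\theta n+o(n)}$ in probability. So the ratio tends to infinity along it.
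\end{proof}

\section{Tightness of the crossing lengths}

From now on $\xi$ is subcritical. Choose $a>M$ and $b,\theta_0$ with $\xi a<b<\theta_0<\theta$. Take $\beta$ from Lemma \ref{speed} and set $p=\beta/\xi$. Then $p>1$, for otherwise
\[
e^{p\ell_n}\le\E L_n^+(Y)^p\le\sum_{|w|=n}\E e^{\beta Y_w}\le Ce^{p\xi an},
\]
which contradicts Lemma \ref{same}. We have $\max Z^w\le Z^w_\emptyset+\osc Z^w$ and $\Var Z^w_\emptyset\le\sigma_w^2\le C(1+|w|)$. H\"older's inequality with an exponent close to $1$ therefore turns \eqref{annealed} into
\begin{equation}\label{moment}
\sum_{|w|=m}\E\left[e^{p\xi\max Z^w}\big(1+2\cE(Z^w)\big)^{3p}\right]\le Ce^{pbm},\qquad m\ge0.
\end{equation}
Put $A_n=\|L_n^+(Y)\|_p$ and $\eta=(\theta_0-b)/2$.

\begin{theorem}\label{tight}
There are constants $\kappa,C$ such that, for all $n,m\ge0$ and $t>0$,
\begin{gather}
A_n\le\kappa e^{-\theta_0m}A_{n+m},\label{growth}\\
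\PP\big(L_n^-(Y)\le e^{-t}A_n\big)\le Ce^{-t^2/C}.\label{lower}
\end{gather}
\end{theorem}

The proof uses two lemmas. Call $n$ \emph{$\kappa$-regular} if $A_{n-m}\le\kappa e^{-\theta_0m}A_n$ for all $0\le m\le n$. Let $B_r(h)$ be the least $B$ such that, for all $|u|\le r$, any two points of $K_u\cap V_r$ are joined inside $K_u$ by a path of $G_r$ of length at most $Be^{-\eta|u|}$.

\begin{lemma}\label{cells}
If $n$ is $\kappa$-regular and $r\le n$, then $\|B_r(Y)\|_p\le C\kappa A_n$.
\end{lemma}

\begin{proof}
Let $S_k=\max_{|u|=k}L^+_{r-k}(Y\circ F_u)$. By (W) and \eqref{moment},
\[
\|S_k\|_p\le Ce^{bk}A_{r-k}\le C\kappa e^{-2\eta k}A_n .
\]
Any corner of a cell can be joined to a corner of its parent by at most one crossing of that cell. Hence $K_u\cap V_r$ has inner diameter at most $2\sum_{k\ge|u|}S_k$, and $B_r\le2\sum_ke^{\eta k}S_k$.
\end{proof}

We shall use twice the following inequality, for nonnegative random variables indexed by the $m$-cells:
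\begin{equation}\label{split}
\Big\|\sum_wx_w\Big\|_p\le4\Big(\sum_w\E x_w^p\Big)^{1/p}+3^m\sum_{K_w\cap K_{w'}=\emptyset}\|x_w\wedge x_{w'}\|_p .
\end{equation}
It holds because the cell carrying the largest variable meets at most three other cells.

\begin{lemma}\label{tail}
The bound \eqref{lower} holds for all $\kappa$-regular $n$, with $C$ depending on $\kappa$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $\kappa$.

\textbf{Step 1: A lower bound with positive probability.}
Let $m$ be chosen below. The finitely many $n<m$ are covered by Gaussian concentration, so let $r=n-m\ge0$. Apply \eqref{crude} and \eqref{split} with $x_w=e^{\xi\max Z^w}L_r^+(Y^w)$. We use \eqref{moment} for the first term. For the second we use $x\wedge x'\le\sqrt{xx'}$ and Proposition \ref{decomp}(2). This gives
\[
A_n\le C\kappa e^{-2\eta m}A_n+C_m\|L_r^+(Y)\|_{p/2}.
\]
Fix $m$ so that the first coefficient is at most $1/2$. Then $\|L_r^+(Y)\|_{p/2}\ge cA_n$, while $\|L_r^+(Y)\|_p\le\kappa A_n$. By the Paley--Zygmund inequality, (S) and Lemma \ref{cells}, the set
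\[
\mathcal G=\{h:\ L_r^{12}(h)\ge cA_n,\ B_r(h)\le CA_n\}
\]
has probability at least $c$ under the law of $Y$, for suitable $c,C$.

\textbf{Step 2: Perturbations of a field in $\mathcal G$.}
Write $(Y_w)_{|w|=r}=\Sigma g$ with $g$ a standard Gaussian vector. Let $h\in\mathcal G$ and $f=\Sigma z$ with $|z|\le t$. We claim that
\begin{equation}\label{perturb}
L_r^{12}(h+f)\ge cA_ne^{-Ct}.
\end{equation}
Let $x_0,\dots,x_k$ be a shortest path from $q_1$ to $q_2$ for $h+f$, whose $i$-th edge lies in $K_{w_i}$. Let $d(x)$ be the distance from $q_1$ to $x$ for the field $h$. Put $L=d(q_2)$ and
\[
t_i=L\wedge\max_{j\le i}d(x_j),\qquad\nu_i=(t_i-t_{i-1})/L .
\]
The $\nu_i$ sum to one. The intervals $(t_{i-1},t_i]$ are disjoint, and each nonempty one is contained in $[d(x_{i-1}),d(x_i)]$. So $L\nu_i\le e^{\xi h_{w_i}}$. Moreover, the sum of the $L\nu_i$ with $K_{w_i}\subset K_u$ is at most the oscillation of $d$ on $K_u\cap V_r$. This is at most $B_r(h)e^{-\eta|u|}\le CLe^{-\eta|u|}$. Hence \eqref{frostman} applies, and
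\[
\Big|\sum_i\nu_if_{w_i}\Big|\le t\,\Var\Big(\sum_i\nu_iY_{w_i}\Big)^{1/2}\le Ct .
\]
Jensen's inequality gives $L_r^{12}(h+f)\ge L\sum_i\nu_ie^{\xi f_{w_i}}\ge Le^{-Ct}$, which proves \eqref{perturb}.

\textbf{Step 3: Isoperimetry.}
By the Gaussian isoperimetric inequality \cite{LT}, $g$ lies within distance $t$ of $\Sigma^{-1}\mathcal G$, except with probability $Ce^{-t^2/4}$. So \eqref{perturb} and (S) give a Gaussian lower tail for $\ln(L_r^-(Y)/A_n)$. By \eqref{crude}, $L_n^-(Y)\ge\min_{|w|=m}e^{\xi\min Z^w}L_r^-(Y^w)$, and \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $r$ be $1$-regular. By (G) and (W), for every $k\ge0$,
\[
L^{12}_{r+k}(Y)\ge L_k^{12}(Y)\min_{|w|=k}e^{-\xi Y^w_\emptyset-\xi\osc Z^w}L_r^-(Y^w).
\]
Take logarithms and expectations, and apply Lemma \ref{tail} to each of the $3^k$ terms. Since $\theta_0<\liminf\ell_k/k$, we obtain
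\[
\ln A_{r+k}\ge\ell_k+\ln A_r-C\sqrt{1+k}\ge\ln A_r+\theta_0k-C',
\]
with $C'$ independent of $r$ and $k$. Given $n$, let $r$ maximize $e^{-\theta_0j}A_j$ over $j\le n$. Then $r$ is $1$-regular. So $e^{-\theta_0n}A_n\ge e^{-C'}e^{-\theta_0j}A_j$ for all $j\le n$. Thus every $n$ is $e^{C'}$-regular, and Lemma \ref{tail} completes the proof.
\end{proof}

\section{Comparison of two approximations}

\subsection{Schemes}

Call a measurable set of fields \emph{admissible} if it carries the law of $Y$ and is stable under the maps $h\mapsto h\circ F_w$, the symmetries of $K$, and the addition of continuous functions.

\begin{definition}
A \emph{scheme} is any sequence $(L_n)_{n\ge0}$ of measurable maps from an admissible set to triples which satisfies (G), (W) and (S). Let $\kappa\ge1$, and let $\tau$ be a function with $\tau(0+)=0$. The scheme is \emph{$(\kappa,\tau)$-tight} if the numbers $A_n=\|L_n^+(Y)\|_p$ are finite and satisfy \eqref{growth}, and $\PP(L_n^-(Y)\le\delta A_n)\le\tau(\delta)$ for all $n$ and $\delta>0$.
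\end{definition}

In this section $L$ and $L'$ are two $(\kappa,\tau)$-tight schemes, and $s_n=A_n'/A_n$. Constants may depend on $\kappa$ and $\tau$, but not otherwise on the schemes.

\begin{theorem}\label{compare}
\begin{enumerate}
\item One has $C^{-1}s_0\le s_n\le Cs_0$ for all $n$.
\item For every $\eps>0$ there is $n_\eps=n_\eps(\kappa,\tau)$ with the following property. For each $n\ge n_\eps$ there is a constant $c>0$ such that
\[
\PP\Big(\max_{ab}\big|\ln L_n'^{ab}(Y)-\ln L_n^{ab}(Y)-\ln c\big|>\eps\Big)\le\eps .
\]
\end{enumerate}
\end{theorem}

\subsection{Contraction of the excess}

For $c>0$ define the \emph{excess}
\[
Q_{n,c}(h)=\frac1{A_n'}\max_{ab}\big(L_n'^{ab}(h)-cL_n^{ab}(h)\big)_+ .
\]
With the weight $\omega(f)=e^{\xi\max f}(1+\cE(f))^3$, put
\[
\pi_n(c)=\PP(Q_{n,c}(Y)>0),\qquad N_n(c)=\sup_{f\in\cF}\frac{\|Q_{n,c}(Y+f)\|_p}{\omega(f)} .
\]
Both are nonincreasing in $c$, and $N_n(c)\le1$ by (W). Measuring an $L$-shortest path of $G_m$ with the $L'$-lengths, and using \eqref{growth}, gives
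\begin{equation}\label{subadd}
Q_{n+m,c}(h)\le\kappa e^{-\theta_0m}\sum_{|w|=m}Q_{n,c}(h\circ F_w).
\end{equation}
We record three elementary facts.
\begin{itemize}
\item[(F1)] For fixed $m$, $\pi_{n+m}(c)$ tends to zero with $\pi_n(c)$, uniformly in $n$ and $c$. This follows from \eqref{subadd}, since Lemma \ref{CM} gives, for $g\in\cF$,
\begin{equation}\label{rare}
\PP\big(Q_{n,c}(Y^w+Z^w+g)>0\big)\le\E\min\big(1,e^{C\cE(Z^w+g)}\pi_n(c)^{1/2}\big).
\end{equation}
\item[(F2)] For $\lambda,\delta>0$, we have $\pi_n(c+\lambda s_n)\le\tau(\delta)+N_n(c)/(\lambda\delta)$. Indeed, the event on the left implies $Q_{n,c}(Y)>\lambda L_n^-(Y)/A_n$.
\item[(F3)] By tightness, $\pi_n(Cs_n)\to0$ as $C\to\infty$, uniformly in $n$, and $\pi_n(c)\le\frac12$ implies $s_n\le Cc$. By \eqref{crude} and \eqref{growth}, $A_{n+m}/A_n$ and $s_{n+m}/s_n$ are bounded above and below for fixed $m$.
\end{itemize}

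\begin{lemma}\label{contract}
There are $m_0\ge1$ and $\eps_0\in(0,\frac12)$ such that $\pi_n(c)\le\eps_0$ implies $N_{n+m_0}(c)\le\frac12N_n(c)$.
\end{lemma}

\begin{proof}
Write $N=N_n(c)$ and fix $f\in\cF$. Adding a constant to $f$ multiplies the excess and the weight by the same factor, so we may assume $\max f=0$. For $|w|=m$ put
\[
g_w=f\circ F_w+Z^w,\qquad x_w=Q_{n,c}(Y^w+g_w).
\]
Then $\E(x_w^p\mid Z^w)\le N^p\omega(g_w)^p$. With $e_f=(3/5)^m\cE(f)$, \eqref{energy} gives
\[
\omega(g_w)\le e^{\xi\max Z^w}\big(1+2\cE(Z^w)\big)^3(1+2e_f)^3 .
\]
Hence, by \eqref{moment},
\[
S:=\Big(\sum_w\E x_w^p\Big)^{1/p}\le Ce^{bm}(1+2e_f)^3N .
\]
If $e_f\ge1$, we use $3\cdot(3/5)^3<1$ to get
\[
\Big\|\sum_wx_w\Big\|_p\le3^mS\le Ce^{bm}N\omega(f).
\]
If $e_f<1$, we use \eqref{split}. For disjoint cells, condition on $(Z^w,Z^{w'})$. Proposition \ref{decomp}(2) and Cauchy--Schwarz give
\begin{align*}
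\E(x_w\wedge x_{w'})^p&\le\E\big[x_w^p\mathbf 1_{\{x_{w'}>0\}}\big]\\
&\le N^p\,\E\big[\omega(g_w)^p\,\PP(x_{w'}>0\mid Z^w,Z^{w'})\big]\le C_mN^p\,\PP(x_{w'}>0)^{1/2}.
\end{align*}
Since $\cE(f\circ F_{w'})<1$, \eqref{rare} shows that the last probability tends to zero with $\pi_n(c)$, uniformly in $f$.

In both cases \eqref{subadd} yields
\[
\|Q_{n+m,c}(Y+f)\|_p\le\big(Ce^{-2\eta m}+o(1)\big)N\omega(f).
\]
Here $C$ does not depend on $m$, and $o(1)$ tends to zero with $\pi_n(c)$ for fixed $m$. Choose first $m=m_0$ and then $\eps_0$.
\end{proof}

\begin{lemma}\label{stable}
Suppose $\pi_n(c)\le\eps_0$, and let $c'=c\exp(CN_n(c))$ with $C$ a large constant. Then for all $i\ge0$,
\[
\pi_{n+im_0}(c')\le\eps_0,\qquad N_{n+im_0}(c')\le2^{-i}N_n(c).
\]
\end{lemma}

\begin{proof}
Write $N=N_n(c)$, which we may assume positive, and $n_i=n+im_0$. Define $c_0=c$ and $c_{i+1}=c_i(1+C_12^{-i}N)$. We show by induction that $\pi_{n_i}(c_i)\le\eps_0$ and $N_{n_i}(c_i)\le2^{-i}N$.

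Assume this for $i$. Lemma \ref{contract} gives $N_{n_{i+1}}(c_i)\le2^{-i-1}N$, and (F3) gives $s_{n_{i+1}}\le Cc_i$. Apply (F2) with $\tau(\delta)\le\eps_0/2$ and $\lambda=2^{-i}N/(\delta\eps_0)$. It gives $\pi_{n_{i+1}}(c_{i+1})\le\eps_0$, provided $C_1\ge C/(\delta\eps_0)$. Finally, $c_i\le c\,e^{2C_1N}$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}(1)]
By (F3), $\pi_0(Cs_0)\le\eps_0$ for large $C$. Lemma \ref{stable} gives $\pi_{im_0}(C's_0)\le\eps_0$ for all $i$. So $s_n\le C''s_0$ for all $n$, by (F3). Exchanging $L$ and $L'$ gives the other bound.
\end{proof}

\subsection{Equality of the optimal constants}

\begin{proof}[Proof of Theorem \ref{compare}(2)]
Suppose the assertion fails for some $\eps$, along a sequence of pairs of schemes and levels $n_k\to\infty$. We suppress the dependence of the schemes on $k$. Multiply $L'$ by a constant so that $s_0=1$. Then $s_n\asymp1$ by part (1).

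Along a subsequence, for each $j\ge0$ the vector of the three ratios $L'^{ab}_{n_k-j}(Y)/L^{ab}_{n_k-j}(Y)$ converges in law to a vector $R_j$. The family $(\ln R_j)_j$ is tight. Let $R_j^+$ and $R_j^-$ be the largest and smallest entries, and put
\[
\rho^+=\sup_j\operatorname{ess\,sup}R_j^+,\qquad\rho^-=\inf_j\operatorname{ess\,inf}R_j^- .
\]
We prove that $\rho^-=\rho^+<\infty$. All entries of $R_0$ then equal one constant, which is the desired contradiction.

\textbf{Step 1: From bounds in probability to almost sure bounds.}
We claim that $\rho^+\le c$ under either of the following conditions:
\begin{itemize}
\item[(a)] $\PP(R_j^+>c)<\eps_0$ for all large $j$;
\item[(b)] $\liminf_j\PP(R_j^+>c)=0$.
\end{itemize}
Fix $c_1>c$ and an integer $I$. There are arbitrarily large $J$ such that, for all large $k$,
\[
\pi_{n_k-J+im_0}(c_1)\le\eps_0,\qquad0\le i\le I .
\]
Under (a) this is immediate, and under (b) it follows from (F1). Apply Lemma \ref{contract} $I$ times, and then Lemma \ref{stable}. With $c_2=c_1\exp(C2^{-I})$ we get
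\[
N_{n_k-J+im_0}(c_2)\le2^{-i},\qquad i\ge I .
\]
Given $j$, choose $i$ with $j\le J-im_0<j+m_0$. Then $i\to\infty$ as $J\to\infty$. By (F2) and (F1), $\limsup_k\pi_{n_k-j}(c_3)=0$ for every $c_3>c_2$. So $R_j^+\le c_2$ almost surely. Letting $I\to\infty$ and $c_1\downarrow c$ proves the claim.

Condition (a) holds for large $c$, so $\rho^+<\infty$. Suppose now that $\rho^-<\rho^+-\delta_0$ for some $\delta_0>0$. The claim under (b), with $L$ and $L'$ exchanged, shows that
\begin{equation}\label{slack}
\liminf_j\PP(R_j^-<\rho^+-\delta_0)>0 .
\end{equation}
In the rest of the proof we work at level $n=n_k-j$, with $j$ large and then $k$ large. All constants are independent of $j$ and $k$.

\textbf{Step 2: The gain from one edge.}
For a field $h$, the edges of $G_m$ carry the lengths $L_{n-m}(h\circ F_w)$ and $L'_{n-m}(h\circ F_w)$. Call an edge \emph{$\delta$-short} if its $L'$-length is at most $\rho^+-\delta$ times its $L$-length.

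Fix $m$, $f\in\cF$ and $\delta,\eps'>0$, and take $h=Y+f$. There is $\delta'>0$ such that, outside an event of probability $\eps'$, the following holds. If the $L$-shortest path from $q_a$ to $q_b$ in $G_m$ uses a $\delta$-short edge, then
\[
L_n'^{ab}(h)\le(\rho^+-\delta')L_n^{ab}(h).
\]
Indeed, by tightness we can choose $\delta'$ so that every edge has $L$-length at least $(2\delta'/\delta)L_n^+(h)$, outside an event of probability $\eps'/2$. By the definition of $\rho^+$ and \eqref{rare}, every edge has ratio at most $\rho^++\delta'$, with probability tending to one as $k\to\infty$. It remains to sum along the path.

\textbf{Step 3: All three ratios improve with positive probability.}
Consider the disjoint cells $K_{122},K_{233},K_{311}$. Each contains one point of $V_1\setminus V_0$. In each of them mark the edge lying on a side of $K$. By \eqref{slack}, (S), Proposition \ref{decomp}(2) and the lower bound in Lemma \ref{CM}, the three marked edges are all $\delta_0$-short for $Y$ with probability at least some $\eps_1>0$.

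Let $\mathcal V$ be the set of the six words of length three with distinct letters. Define $f\in\cF$ to be zero on the other twenty-one $3$-cells. For $v\in\mathcal V$, let $f\circ F_v$ be the piecewise harmonic function equal to $0$ on $V_0$ and to $1$ on $V_2\setminus V_0$. A crossing of $K_v$ crosses some $K_{vab}$ with $a\ne b$, and $f=1$ on these cells.

By tightness we can therefore fix $t$ so large that, outside an event of probability $\eps_1/3$, the following holds for $Y+tf$. Each edge in a cell of $\mathcal V$ has $L$-length greater than the total length of the edges in the other twenty-one cells. Since those cells contain the sides of $K$, shortest paths between corners then avoid the cells of $\mathcal V$.

Such a path goes through a point of $V_1\setminus V_0$, so it uses an edge in one of our three cells. That edge is the marked one, because the third corner of the cell leads only into a cell of $\mathcal V$. The marked edges are not affected by $tf$. By Step 2, all three ratios for $Y+tf$ are at most $\rho^+-\delta_1$ with probability at least $\eps_1/3$, for some $\delta_1>0$. Lemma \ref{CM} transfers this to $Y$, so that
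\begin{equation}\label{allshort}
\PP\big(L_n'^{ab}(Y)\le(\rho^+-\delta_1)L_n^{ab}(Y)\text{ for all }ab\big)\ge\eps_2>0 .
\end{equation}

\textbf{Step 4: All three ratios improve with high probability.}
For $1\le i\le I$ let $u_i=1^{3i}22$ and $u_i'=1^{3i}33$. Every path in $G_{3i+2}$ from $q_1$ to $q_2$ leaves $K_{1^{3i}}$, so it uses an edge of $K_{u_i}$ or of $K_{u_i'}$. The sets $U_{u_i}$ and $U_{u_i'}$ are disjoint and lie in $K_{1^{3i-1}}\setminus K_{1^{3i+1}}$. Thus all $2I$ of them are disjoint.

Let $\mathcal A_i$ be the event that the six edges of $K_{u_i}$ and $K_{u_i'}$ are $\delta_1$-short. Given all the $Z^{u_i}$ and $Z^{u_i'}$, these events are independent. By \eqref{allshort} and Lemma \ref{CM}, their conditional probabilities are at least
\[
\eps_2^4\exp\big(-C\cE(Z^{u_i})-C\cE(Z^{u_i'})\big).
\]
The energies have bounded means. By Markov's inequality, outside an event of probability $\eps_0/12$, at least half of these lower bounds exceed a positive constant independent of $I$. Fix $I$ so large that some $\mathcal A_i$ occurs with probability at least $1-\eps_0/6$.

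Now apply Step 2 for each $m=3i+2$, with $\eps'=\eps_0/(12I)$. For some $\delta_2>0$ we get $L_n'^{12}(Y)\le(\rho^+-\delta_2)L_n^{12}(Y)$, except with probability $\eps_0/4$. By (S) the same holds for the other two entries. Hence $\PP(R_j^+>\rho^+-\delta_2)<\eps_0$ for all large $j$. Step 1 gives $\rho^+\le\rho^+-\delta_2$, which is absurd. So $\rho^-=\rho^+$.
\end{proof}

\section{The Liouville metric}

\subsection{Existence and uniqueness of the crossing functional}

We return to the first passage triples $L_n$ of Section 2 and set $a_n=e^{\ell_n}$.

\begin{theorem}\label{unique}
One has $a_n\asymp e^{\theta n}$ and $a_{n+1}/a_n\to e^\theta$. There is a measurable map $\cL$ from an admissible set of fields to triples such that:
\begin{enumerate}
\item $\cL$ satisfies (W), (S) and $\cL(h)=e^{-\theta}\,\Psi_1\big((\cL(h\circ F_i))_{i}\big)$;
\item $\E\,\cL^+(Y)^p<\infty$;
\item $a_n^{-1}L_n(Y+Z)\to\cL(Y+Z)$ in probability, for every random continuous function $Z$.
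\end{enumerate}
If $\cL'$ also satisfies (1) and (2), there is a constant $c>0$ such that, almost surely, $\cL'(Y+f)=c\,\cL(Y+f)$ for all continuous $f$.
\end{theorem}

\begin{proof}
By Theorem \ref{tight}, the schemes $(L_{n+d})_{n\ge0}$, $d\ge0$, are tight with the same $\kappa$ and $\tau$. The variables $\ln(L_n^{ab}(Y)/A_n)$ are uniformly integrable, and so $a_n\asymp A_n$. Theorem \ref{compare}(1) gives $A_{n+d}\asymp A_nA_d$. By Fekete's lemma and Lemma \ref{same}, $A_n\asymp e^{\theta n}$.

Apply Theorem \ref{compare}(2) to the same pairs. By uniform integrability, its constant satisfies $\ln c=\ell_{n+d}-\ell_n+o(1)$ as $\eps\to0$, uniformly in $d$. Hence $\ln(L_n(Y)/a_n)$ is Cauchy in probability. By Lemma \ref{CM} the same holds with $Y+f$ in place of $Y$, for $f\in\cF$. By (W), $\ln L_n(h+f)$ is $\xi$-Lipschitz in $f$ for the uniform norm. Using a countable subset of $\cF$ dense in $C(K)$, we obtain convergence for $Y+Z$ with any random continuous $Z$.

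In particular $L_n(Y\circ F_i)/a_n$ converges in probability. By (G), so does $L_{n+1}(Y)/a_n$. Therefore $a_{n+1}/a_n$ converges, and its limit must be $e^\theta$.

Choose $n_k$ so that $L_{n_k-j}(Y)/a_{n_k-j}$ converges almost surely for every $j$. Let $\Omega_1$ be the set of fields $h$ such that, for every continuous $f$, the limit of $L_{n_k-j}(h+f)/a_{n_k-j}$ exists, is positive and does not depend on $j$. By Lemma \ref{CM} and the Lipschitz bound, $\Omega_1$ is measurable and carries the law of $Y$. The fields all of whose compositions with the $F_w$ and the symmetries lie in $\Omega_1$ form an admissible set, by Proposition \ref{decomp}. Define $\cL$ on it as the limit. Properties (1) and (3) follow, and (2) is Fatou's lemma.

Finally, $(e^{\theta n}\cL)_n$ and $(e^{\theta n}\cL')_n$ are tight schemes for suitable $\kappa,\tau$, since $\theta>\theta_0$. Their ratios do not depend on $n$. So Theorem \ref{compare}(2) gives $\cL'(Y)=c\,\cL(Y)$ almost surely. Lemma \ref{CM} and (W) extend this to all $Y+f$.
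\end{proof}

\subsection{Convergence of the distances}

\begin{proof}[Proof of Theorem \ref{main}(1)]
\textbf{Step 1: A uniform modulus of continuity.}
We show that $B_n(X)/a_n$ is tight. For each cell $K_v$ in \eqref{cover}, Lemma \ref{cells} and \eqref{growth} give
\[
B_{n-|v|}(X\circ F_v)\le e^{\xi\max Z^v}B_{n-|v|}(Y^v),\qquad\|B_{n-|v|}(Y^v)\|_p\le Ce^{-\theta_0|v|}a_n .
\]
There are six such cells in each generation, and $\max|Z^v|=o(|v|)$ almost surely by Borel--Cantelli. Since $\theta_0>\eta$, the variables
\[
a_n^{-1}\max_ve^{\eta|v|}B_{n-|v|}(X\circ F_v)
\]
are tight. This controls all interior cells. By \eqref{var}, the three corner $n$-cells have edges shorter than $e^{-\eta n}a_n$ with probability tending to one. A corner cell $K_{i^k}$ is the union of a corner $n$-cell and of cells $K_v$ with $|v|>k$. Summing a geometric series bounds its diameter as required.

\textbf{Step 2: Uniform convergence.}
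For interior cells, Proposition \ref{decomp} and Theorem \ref{unique} give
\[
a_n^{-1}L_{n-|w|}(X\circ F_w)\longrightarrow e^{-\theta|w|}\cL(X\circ F_w)\quad\text{in probability.}
\]
Let $x,y\in V_k$. Setting the edge lengths in the three corner $k$-cells to zero changes $D_n(x,y)$ by at most $3B_n(X)e^{-\eta k}$. After division by $a_n$, the modified distance is a continuous function of the normalized triples of the interior $k$-cells, so it converges in probability. Letting $k\to\infty$, we see that $D_n/a_n$ converges in probability on $V_*=\bigcup_kV_k$ to a pseudometric $D$. It is determined by the triples $\cL(X\circ F_w)$.

By Step 1, the $D$-diameter of $K_u\cap V_*$ is at most $Be^{-\eta|u|}$ for all $u$, with $B<\infty$ almost surely. Two points at Euclidean distance at most $c2^{-k}$ lie in the same or in adjacent $k$-cells. Hence $D$ extends continuously to $K$, and the upper H\"older bound holds with $\chi=\eta/\ln2$. Every point of $V_n$ is within $D_n$-distance $B_n(X)e^{-\eta k}$ of $V_k$. So the convergence is uniform.

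\textbf{Step 3: The limit is a geodesic metric.}
The tail bound \eqref{lower} passes to $\cL^-(Y)$, and $\max|Z^w|$ is sub-Gaussian of order $1+|w|$. By Borel--Cantelli there is a deterministic $C$ such that, almost surely,
\[
e^{-\theta|w|}\cL^-(X\circ F_w)\ge e^{-C|w|}
\]
for all but finitely many interior cells. If $|x-y|>2^{1-k}$, then $x$ and $y$ lie in disjoint $k$-cells. Any path between them crosses a $k$-cell, and therefore an interior $(k+2)$-cell. This gives the lower H\"older bound, so $D$ is a metric inducing the Euclidean topology.

The longest edge for $D_n/a_n$ tends to zero in probability. Therefore $D$ has approximate midpoints. Since $(K,D)$ is compact, it is geodesic.
\end{proof}

\subsection{Weyl scaling}

It remains to prove the last assertion of Theorem \ref{main}(1). Let $f$ be continuous. The preceding proof applies to $X+f$ with the same $a_n$, and gives a geodesic metric $D^f$. Pass to a subsequence along which both convergences are almost sure.

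Fix $z\in K$ and a neighborhood $O$ of $z$ on which $|f-f(z)|\le\eps$. Both limits induce the Euclidean topology. So, for $x,y\in V_*$ close to $z$ and $n$ large, the shortest paths for both fields use only cells contained in $O$. Hence
\[
e^{\xi(f(z)-\eps)}D(x,y)\le D^f(x,y)\le e^{\xi(f(z)+\eps)}D(x,y)
\]
for all $x,y$ near $z$. It follows that the $D^f$-length of any path $\gamma$ is $\int_\gamma e^{\xi f}d\ell_D$. Since $D^f$ is geodesic, the assertion follows.\qed

\begin{remark}
The only properties of $X$ that we used are \eqref{var} and the decomposition in interior cells. Both hold, with the same proofs, for the Dirichlet log-correlated field of \cite{BC}. Theorem \ref{main} is therefore valid for that field, with the same $\theta$, $M$, $a_n$ and $\cL$.
\end{remark}

\end{document}
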